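\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\h}{{\mathcal H}}
\newcommand{\s}{{\rm S}}
\renewcommand{\r}{{\rm R}}
\newcommand{\rx}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\dg}{{\mathcal P}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\Op}{{\rm Op}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Spatial decoherence and Zeno dynamics\\ for unbounded many-body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles coupled to a Bose field through a potential $G$, as the coupling constant $\lambda$ tends to infinity. Marcantoni and Merkli found the limiting Zeno dynamics for Gaussian reservoirs and a class of bounded system Hamiltonians. We extend their theorem to regular reservoir states, and we prove a Zeno limit for unbounded Hamiltonians, including Schr\"odinger operators. The Zeno Hamiltonian is the restriction of the energy form to the level sets of $G$. For step potentials the reservoir thus creates Dirichlet walls, and the convergence is in trace norm. For smooth potentials decoherence persists but the freezing of the position does not. It breaks down at a second critical time scale, $t\propto\lambda^{-1/2}$, where the particles follow an explicit Newton equation with random initial data.
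\end{abstract}

\section{Introduction and overview of results}

An environment that couples strongly to an observable $G$ measures it. Coherences between different values of $G$ are lost, and the remaining motion takes place inside the eigenspaces of $G$. Marcantoni and Merkli derived this Zeno effect from the Hamiltonian
$$
H=H_\s+H_\r+\lambda\,G\otimes\varphi(g)
$$
of a system in contact with a Bose field, first in finite dimensions \cite{MM1,MM2} and then for $N$ particles and a potential $G$ \cite{MM3}. Theorem 1 of \cite{MM3} says that for $t>0$,
\begin{equation}\label{zeno}
\lim_{\lambda\to\infty}\la A\ra_t=\tr\big(\rho\,e^{it\dg H_\s}(\dg A)e^{-it\dg H_\s}\big),
\end{equation}
where $\dg$ deletes the part of an integral kernel on which $G(x)\ne G(y)$. Theorem 2 of \cite{MM3} treats the times $t\propto\lambda^{-\alpha}$. It shows that decoherence takes place at $\alpha=1$ and that the position distribution is frozen for all $\alpha>0$. The reservoir state in \eqref{zeno} is Gaussian. More importantly, $H_\s$ is bounded in both theorems, which excludes the kinetic energy $-\frac12\Delta$.

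\medskip
{\bf Overview of the main results.} For the bounded Hamiltonians of \cite{MM3}, Theorem \ref{t1} gives \eqref{zeno} for regular reservoir states and all density matrices, under a sharp condition on the form factor.

Our main result, Theorem \ref{t2}, concerns Hamiltonians that are merely bounded below. The reservoir may be, for instance, in a thermal, coherent or Fock state. Let $P_\gamma$ be the eigenprojections of $G$ and let $H_\gamma$ be the form restriction of $H_\s$ to $\Ran P_\gamma$. We show that the reduced density matrix satisfies
$$
\rho_\lambda(t)\longrightarrow\sum_\gamma e^{-itH_\gamma}P_\gamma\,\rho\,P_\gamma e^{itH_\gamma}\qquad\text{for every }t>0 .
$$
This holds on compact observables if $G$ is bounded and $\inf G>0$, whatever the spectral type of $G$. It holds in trace norm for step potentials such as $G=\mathbf 1_\Omega$. For a Schr\"odinger operator, $H_\gamma$ carries Dirichlet boundary conditions.

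For Schr\"odinger operators and smooth $G$, formula \eqref{zeno} is false for multiplication observables (Example \ref{ex}). Theorem \ref{t3} shows that the position is frozen for $\alpha>1/2$ and determines its motion at $\alpha=1/2$. It also gives decoherence in time mean for all $0\le\alpha<1$, with no sign condition on $G$. The cases we do not settle are listed in Section \ref{open}.

\medskip
{\bf Related work.} Form restrictions are known to arise from frequent projective measurements \cite{FP,EI} and from high static barriers \cite{Si}. See \cite{Ko} for static couplings without a sign. Our situation is different because the reservoir produces a time dependent, operator valued potential \emph{well}, of depth of order $\lambda^2$. Monotone convergence is not available, and a static square well on the line is even transparent at low energy for a sequence of depths tending to infinity. We exploit instead that the depth keeps changing. The tool is the positive commutator method of Putnam and Kato \cite{Ka}, applied on space-time in the manner of Howland \cite{Ho}. We also borrow the description of large fields by classical measures \cite{AN,CF}, and the averaging argument for strong coupling limits \cite{BFGY}.

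\section{Model}

The system Hilbert space is $\h_\s=L^2(\rx^n)$, $n=dN$, and $G$ is the multiplication by a real measurable function. Let $P_\gamma$ be the multiplication by the indicator of $\{G=\gamma\}$. We call $\gamma$ a \emph{plateau} if $P_\gamma\neq0$. The potential is \emph{non-degenerate} if it has no plateau, and a \emph{step potential} if $\sum_\gamma P_\gamma=1$.

The reservoir has a dispersion relation $\omega(k)\ge0$ and a form factor $0\ne g\in L^2(\rx^3)$. Its Weyl operators $W(f)=e^{i\varphi(f)}$ obey $W(f)W(h)=e^{-\frac i2\im\la f,h\ra}W(f+h)$, and $e^{itH_\r}W(f)e^{-itH_\r}=W(e^{i\omega t}f)$. Inner products are antilinear on the left. We set
$$
f_t=\int_0^te^{i\omega s}g\,ds,\quad \beta(t)=\la g,\sin(\omega t)g\ra,\quad c(t)=\int_0^t\beta(s)ds,\quad\theta(t)=\frac12\int_0^tc(s)ds .
$$
The generator $K=H_\r+\lambda G\otimes\varphi(g)$ is defined by the usual polaron formula,
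\begin{equation}\label{K}
e^{-itK}=e^{-itH_\r}\,e^{i\lambda^2\theta(t)G^2}\,e^{-i\lambda G\otimes\varphi(f_t)} .
\end{equation}
The initial state is $\rho\otimes\rho_\r$, with arbitrary density matrices $\rho$ and $\rho_\r$. We write $\rho_\lambda(t)$ for the reduced state of the system and $\la A\ra_t=\tr(\rho_\lambda(t)A)$. The dephasing map of \cite{MM3} is
$$
\Lambda_\tau(\rho)=\tr_\r\big(e^{-i\tau G\otimes X}(\rho\otimes\rho_\r)e^{i\tau G\otimes X}\big),
$$
where $X$ is the field that multiplies $\lambda G$ in the Hamiltonian at time zero.

\medskip
{\bf Assumptions for bounded Hamiltonians.} As in \cite{MM3}, $\mathcal A$ consists of the operators $T+V$, where $V$ is a bounded multiplication operator and $T$ is an integral operator such that the kernel $|T(x,y)|$ defines a bounded operator. The map $\dg$ fixes $V$ and multiplies the kernel of $T$ by the indicator of $\{G(x)=G(y)\}$.
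\begin{itemize}
\item[\bf(A1)] $H_\s=H_\s^*\in\mathcal A$, and $H=H_\s+K$.
\item[\bf(A2)] $W$ is a regular representation over a dense real subspace $\mathfrak D\subset L^2(\rx^3)$ which is invariant under $e^{i\omega t}$ and contains $g$ and all $f_t$. The map $(s,t)\mapsto W(sf_t/t)$, with $f_t/t=g$ at $t=0$, is strongly continuous.
\end{itemize}
One may take the GNS representation of a regular state $\omega_\r$ with implementable dynamics. The continuity then holds if $f\mapsto\omega_\r(W(f))$ is continuous in a norm in which $f_t$ is continuously differentiable.

\medskip
{\bf Assumptions for unbounded Hamiltonians.} Here the reservoir space is the Fock space $\F$, $H_\r=d\Gamma(\omega)$, and we allow an additional classical field $\xi$,
$$
H(t)=H_\s+H_\r+\lambda\,G\otimes\big(\varphi(g)+\xi(t)\big).
$$
\begin{itemize}
\item[\bf(A3)] $H_\s$ is self-adjoint and bounded below, and $G$ is bounded.
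\item[\bf(A4)] $\omega>0$ a.e., $\omega^{-1/2}g\in L^2$, and $e^{\epsilon\omega}g\in L^2$ for some $\epsilon>0$. The support of the spectral measure $\mu_g$ of $\omega$ in the vector $g$ has a finite accumulation point. The function $\xi$ is real and $C^3$.
\item[\bf(A5)] For each plateau, $D(H_\s)\cap\Ran P_\gamma$ is dense in $\Ran P_\gamma$.
\end{itemize}
Under (A5) the quadratic form of $H_\s$, restricted to $Q_\gamma=D(|H_\s|^{1/2})\cap\Ran P_\gamma$, is closed and densely defined in $\Ran P_\gamma$. We denote its operator by $H_\gamma$. For Schr\"odinger operators, (A5) holds when the plateaus are open sets up to null sets.

\begin{example}[Reservoir states]
Fock states are covered by the choice of $\rho_\r$, and a coherent state is the vacuum with a smooth $\xi$. For a thermal state with Planck density $n(k)$, take the vacuum and let $\xi$ be the centered Gaussian process with covariance $\la g,n\cos(\omega(t-s))g\ra$. Its paths are smooth by (A4). The field $\varphi(e^{i\omega t}g)+\xi(t)$ has the thermal correlation functions, so the convergent Dyson expansions in $\lambda$ of the two reduced dynamics agree after averaging over $\xi$. All limits below pass to this average by dominated convergence.
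\end{example}

\section{Results}

Throughout, $\lambda\to\infty$ and $t_\lambda>0$ is a bounded family of times.

\subsection{Instantaneous spatial decoherence}

\begin{thm}[\bf Regular reservoirs]\label{t1}
Assume (A1) and (A2). Then, strongly and locally uniformly in $t$,
\begin{equation}\label{strong}
e^{itK}e^{-itH}\longrightarrow e^{-it\dg H_\s}\otimes1 .
\end{equation}
\begin{itemize}
\item[\rm1.] Let $t_\lambda\to t$ and $\lambda t_\lambda\to\infty$. If $t>0$, suppose that $f_t\neq0$. Then for all $A\in\mathcal A$, $\la A\ra_{t_\lambda}$ converges to the right side of \eqref{zeno}.
\item[\rm2.] If $\lambda t_\lambda\to\tau<\infty$, then $\|\rho_\lambda(t_\lambda)-\Lambda_\tau(\rho)\|_1\to0$.
\end{itemize}
\end{thm}

The condition $f_t\ne0$ fails only if $t\omega\in2\pi\mathbb Z$ a.e.\ on the support of $g$. It cannot be dropped: if $f_t=0$, then by \eqref{K} and \eqref{strong} pure states are asymptotically pure at time $t$.

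\begin{thm}[\bf Zeno limit for unbounded Hamiltonians]\label{t2}
Assume (A3)--(A5), let $t_\lambda\to t\ge0$, and set
$$
\rho_{\rm Z}(t)=\sum_\gamma e^{-itH_\gamma}P_\gamma\,\rho\,P_\gamma e^{itH_\gamma}.
$$
\begin{itemize}
\item[\rm1.] Suppose that $\inf G>0$ or $\sup G<0$, and that $\lambda t_\lambda^2\to\infty$. Then $\la A\ra_{t_\lambda}\to\tr(\rho_{\rm Z}(t)A)$ for every compact $A$.
\item[\rm2.] Suppose that $G$ is a step potential, and that $0$ is not a plateau or $G$ does not change sign. If $\lambda t_\lambda\to\infty$, then $\|\rho_\lambda(t_\lambda)-\rho_{\rm Z}(t)\|_1\to0$.
\end{itemize}
\end{thm}

Both parts apply at each fixed $t>0$. For non-degenerate $G$ the limit in part 1 is zero, just as $\dg A=0$ for integral operators in \eqref{zeno}. For arbitrary bounded $G$, Proposition \ref{plateau} below still gives the dynamics on every plateau $\gamma\ne0$.

If $\Omega$ is a Lipschitz domain, the $H^1$ functions vanishing a.e.\ outside $\Omega$ form the space $H^1_0(\Omega)$. Part 2 therefore has the following consequence.

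\begin{cor}[\bf Dirichlet walls]
Assume (A4). Let $H_\s=-\frac12\Delta+U$, where $U$ is $\Delta$-bounded with relative bound zero (Coulomb interactions are allowed). Let $G=\mathbf 1_\Omega$ for a Lipschitz domain $\Omega\subset\rx^n$, and let $H_{\rm D}$ be $H_\s$ with Dirichlet conditions on both sides of $\partial\Omega$. Then for every $t>0$, in trace norm,
$$
\rho_\lambda(t)\longrightarrow e^{-itH_{\rm D}}\big(\mathbf 1_\Omega\,\rho\,\mathbf 1_\Omega+\mathbf 1_{\Omega^c}\,\rho\,\mathbf 1_{\Omega^c}\big)e^{itH_{\rm D}} .
$$
\end{cor}

\begin{example}[No freezing]\label{ex}
Part 1 does not extend to multiplication observables. Let $n=1$, $H_\s=-\frac12\partial_x^2$, $G=2+\tanh x$ and $\rho=|u\ra\la u|$ with $u\in H^2$. Take the vacuum, and $T>0$ so small that $\beta>0$ on $(0,T]$. We show in Section \ref{pex} that
\begin{equation}\label{escape}
\int_0^Tc(t)\,\la\partial_xG\ra_t\,dt\le C/\lambda .
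\end{equation}
As $\partial_xG>0$, the particle leaves every bounded set in time mean. A frozen position distribution would give $\la\partial_xG\ra_t\to\tr(\rho\,\partial_xG)>0$.
\end{example}

\subsection{Temporal resolution of the decoherence process}

Let $\kappa=\la g,\omega g\ra>0$ and consider the classical equations
\begin{equation}\label{newton}
\ddot q=-X\,\nabla G(q),\qquad\ddot X=-\kappa\,G(q),\qquad\dot q(0)=0,\quad\dot X(0)=0 .
\end{equation}
The data $q(0)$ and $X(0)$ are independent random variables. They are distributed as the position in the state $\rho$ and as $\varphi(g)+\xi(0)$ in the state $\rho_\r$.

\begin{thm}[\bf Two critical time scales]\label{t3}
Assume (A3) and (A4).
\begin{itemize}
\item[\rm1.] For every $a>0$, $\sup_{0\le\lambda t\le a}\|\rho_\lambda(t)-\Lambda_{\lambda t}(\rho)\|_1\to0$.
\end{itemize}
Let now $H_\s=-\frac12\Delta+U$ with $U\in L^\infty$, and let $G$ be smooth with bounded derivatives of all orders.
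\begin{itemize}
\item[\rm2.] If $\rho$ and $\rho_\r$ are given by vectors in $D(H_\s)$ and $D(H_\r)$, then $\|\rho_\lambda(t)-\Lambda_{\lambda t}(\rho)\|_1\le Ct(1+\lambda^2t^2)$ for $0\le t\le1$.
\item[\rm3.] If $\sqrt\lambda\,t_\lambda\to\tau\in[0,\infty)$, then $\la V\ra_{t_\lambda}\to\mathbb E\,V(q(\tau))$ for every bounded continuous $V(x)$.
\item[\rm4.] If $\nabla G\neq0$ a.e.\ and $\lambda t_\lambda\to\infty$, then for every compact $A$,
$$
\frac1{t_\lambda}\int_0^{t_\lambda}|\la A\ra_s|\,ds\to0 .
$$
If moreover $\lambda t_\lambda^2\to0$, then $\la A\ra_{t_\lambda}\to0$.
\end{itemize}
\end{thm}

On the scale $\alpha=1$, part 2 gives a trace norm error $O(1/\lambda)$. This includes coherent states, for which the rate in \cite{MM3} is $\lambda^{-1/2}$. Since $q(\tau)=q(0)-\frac12\tau^2X(0)\nabla G(q(0))+O(\tau^4)$, a state concentrated near a non-critical point of $G$ does move at $\alpha=1/2$. So the range $\alpha>1/2$ of freezing is optimal.

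\subsection{What remains open}\label{open}

For unbounded $H_\s$ we do not determine the Zeno dynamics on a plateau $\gamma=0$ when $G$ changes sign. Outside the hypotheses of Theorem \ref{t2}, decoherence for $\alpha\le1/2$ is proved only in time mean, and only for the operators of Theorem \ref{t3}. Finally, Theorems \ref{t2} and \ref{t3} require the reservoirs of (A4) and not just (A2).

\section{Proofs}

By convexity and density we may start from a unit vector $\Psi_0=u\otimes\Phi$. Partial inner products are written $\la w|\Psi\ra\in\h_\r$ for $w\in\h_\s$, and $\la e|\Psi\ra\in\h_\s$ for $e\in\h_\r$. Constants do not depend on $\lambda\geq1$.

\subsection{Proof of Theorem \ref{t1}}

\begin{lem}\label{weyl}
If $h_j\in\mathfrak D$, $h_j\to h\ne0$ in $L^2$ and $|r_j|\to\infty$, then $W(r_jh_j)\to0$ weakly.
\end{lem}
\begin{proof}
Choose $f\in\mathfrak D$ with $\im\la f,h\ra\neq0$ and set $s_j=\pi/(r_j\im\la f,h_j\ra)\to0$. Then $W(s_jf)W(r_jh_j)W(s_jf)^*=-W(r_jh_j)$, while $W(s_jf)\to1$ strongly by regularity.
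\end{proof}

By \eqref{K}, if $T$ is an integral operator then $T(t)=e^{itK}Te^{-itK}$ has the kernel\footnote{The phase is printed with $(G(x)-G(y))^2$ in \cite{MM3}. Hermiticity requires the difference of the squares.}
\begin{equation}\label{kernel}
T(x,y)\,e^{-i\lambda^2\theta(t)(G(x)^2-G(y)^2)}\,W\big(\lambda(G(x)-G(y))f_t\big).
\end{equation}
The operator $H_{\rm Z}=\dg H_\s$ commutes with $e^{itK}$, and $B=H_\s-H_{\rm Z}$ is an integral operator whose kernel vanishes where $G(x)=G(y)$. Let $J(t)=\int_0^tB(s)ds$. Then $\|J(t)\Psi_0\|^2$ is the integral over $s,s',x,y,z$ of a phase times
$$
\overline{u(x)}B(x,z)B(z,y)u(y)\,\big\la\Phi,W\big(\lambda(af_s+bf_{s'})\big)\Phi\big\ra,\qquad a=G(x)-G(z),\quad b=G(z)-G(y).
$$
Only $a\ne0$ contributes. Since $\partial_sf_s\neq0$, we then have $af_s+bf_{s'}\ne0$ for a.e.\ $(s,s')$. Lemma \ref{weyl} and dominated convergence give $J(t)\to0$ strongly. This is locally uniform because $J$ is uniformly Lipschitz.

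Let $E(t)=e^{itH}e^{-itK}$ and $\Psi_t=e^{-itH_{\rm Z}}\Psi_0$. Then $\partial_t(E\Psi_t)=iE\dot J\Psi_t$, so
$$
E(t)\Psi_t-\Psi_0=iE(t)J(t)\Psi_t-i\int_0^t\big(\dot EJ\Psi_s+EJ\dot\Psi_s\big)ds\to0,
$$
as $\|\dot E\|\le\|H_\s\|$. This proves \eqref{strong}.

In part 1, \eqref{kernel}, Lemma \ref{weyl} and dominated convergence show that $A(t_\lambda)\to\dg A\otimes1$ weakly. (If $t=0$, use $f_{t_\lambda}/t_\lambda\to g$.) The claim follows from \eqref{strong}. In part 2, $\theta(t)=o(t^2)$, so \eqref{K} and (A2) give $e^{it_\lambda H_\r}e^{-it_\lambda K}\to e^{-i\tau G\otimes\varphi(g)}$ strongly. Again \eqref{strong} finishes the proof. \qed

\subsection{Three estimates}

From now on we assume (A3) and (A4), we take $H_\s\ge0$, and $0\le t\le T$. The field $\varphi(f)$ is bounded relative to $\mathcal N^{1/2}$, where $\mathcal N$ is the number operator. It is bounded relative to $H_\r^{1/2}$ if $\omega^{-1/2}f\in L^2$. Hence $H(t)$ is self-adjoint on $D(H_\s)\cap D(H_\r)$, and its propagator $\U(t)$ preserves this domain. We take $u\in D(H_\s)$ and $\Phi\in D(H_\r)$ with finitely many particles. Since $\partial_t\,\U^*H\U=\lambda\dot\xi\,\U^*G\U$,
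\begin{equation}\label{energy}
\|H(t)\U(t)\Psi_0\|\le C\lambda .
\end{equation}
For $\gamma\in\rx$ let $S_\gamma(t)$ be the propagator of $H_\r+\lambda\gamma(\varphi(g)+\xi(t))$. By \eqref{K} it is a phase times $e^{-itH_\r}W(-\lambda\gamma f_t)$. With $G_\gamma=G-\gamma$, the vector $\Psi(t)=S_\gamma(t)^*\U(t)\Psi_0$ solves
\begin{equation}\label{frame}
i\dot\Psi=(H_\s+\lambda G_\gamma\otimes X_t)\Psi,\qquad X_t=\varphi(e^{i\omega t}g)+\xi(t)-\lambda\gamma c(t).
\end{equation}

The first estimate says that the field records the history of $G$.

\begin{lem}\label{record}
Let $\sigma_f(t)=\im\la f,e^{i\omega t}g\ra$. If $F\in C^1$ is bounded with bounded derivative, then
$$
\partial_t\la\Psi,F(\varphi(f))\Psi\ra=\lambda\sigma_f(t)\la\Psi,G_\gamma\otimes F'(\varphi(f))\Psi\ra .
$$
If $\sigma_f(s)G_\gamma\ge b(s)$ on $[0,t]$, then the law of $\varphi(f)$ in $\Psi(t)$ stochastically dominates the law of $\varphi(f)+\lambda\int_0^tb$ in $\Psi_0$.
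\end{lem}
\begin{proof}
The Weyl relations give $i[X_t,F(\varphi(f))]=\sigma_f(t)F'(\varphi(f))$. For increasing $F$, the expectation of $F(\varphi(f)-\lambda\int_0^tb)$ is therefore nondecreasing in $t$.
\end{proof}

The second estimate controls the energy of time averages. The point is that it is uniform in $B$.

\begin{lem}\label{smooth}
Let $I$ be a compact interval. Let $Y_t$ be a $C^3$ family of bounded self-adjoint operators on $\F$, with $\|\partial_t^jY\|\le M$ for $j\le3$, and with $\dot Y\ge1/M$ or $\dot Y\le-1/M$ on $I$. Let $B$ be a bounded self-adjoint operator on $\h_\s$. Suppose that $\Theta$ is $C^1$ and supported in the interior of $I$, that $H_\s\Theta$ is continuous, and that
$$
Y_t(i\dot\Theta-H_\s\Theta)-B\Theta=r .
$$
Then for all $\eta\in C_c^1(I)$,
$$
\Big\|H_\s^{1/2}\int\eta\,\Theta\,dt\Big\|\le C(M,|I|)\,\|\eta\|_{H^1}\big(\|\Theta\|_{L^2}+\|r\|_{L^2}\big).
$$
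\end{lem}
\begin{proof}
We may assume $\dot Y\ge1/M$. For $R\ge1$ let $F$ be the convolution in time with the principal value of $ie^{-R|t|}/t$. It is the Fourier multiplier $2\arctan(\cdot/R)$. So it is bounded and self-adjoint, and it commutes with $\partial_t$, $H_\s$ and $B$. On $I\times I$ the operator $k=i[F,Y]$ has the Lipschitz kernel
$$
e^{-R|t-s|}L(t,s),\qquad L(t,s)=\frac{Y_t-Y_s}{t-s}\in C^2 .
$$
Pair the equation with $F\Theta$ in $L^2(dt)$ and take the imaginary part. The term with $B$ is real and drops out. With $h=H_\s^{1/2}\Theta$ we have
$$
2\,\im\la F\Theta,YH_\s\Theta\ra=-\la h,kh\ra,\qquad
2\,\im\la F\Theta,iY\dot\Theta\ra=-i\la\Theta,k\dot\Theta\ra-\la\Theta,\dot YF\Theta\ra .
$$
An integration by parts in $s$ bounds $\la\Theta,k\dot\Theta\ra$ by $C_R\|\Theta\|^2$. Hence
\begin{equation}\label{upper}
\la h,kh\ra\le C_R(\|\Theta\|+\|r\|)^2 .
\end{equation}
For a lower bound, put $y(t)=\int_{s<t}e^{-R(t-s)}h(s)ds$, so that $h=\dot y+Ry$. Integrating by parts,
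$$
\int_{s<t}e^{-R(t-s)}L(t,s)h(s)ds=\dot Y_ty(t)-z(t),\qquad z(t)=\int_{s<t}e^{-R(t-s)}\partial_sL(t,s)\,y(s)ds .
$$
Let $t_1$ be the right endpoint of $I$. In the norm of $L^2(I)$ we have $\|Rz\|+\|\dot z\|+\|z(t_1)\|\le C\|y\|$, with $C$ independent of $R$. Therefore
\begin{align*}
\la h,kh\ra&=2\re\int_I\la\dot y+Ry,\dot Yy-z\ra dt\\
&=\re\la y,\dot Yy-2z\ra\big|_{t_1}+\re\int_I\big\la y,(2R\dot Y-\ddot Y)y-2Rz+2\dot z\big\ra dt\\
&\ge M^{-1}\|y(t_1)\|^2-C\|y(t_1)\|\,\|y\|+(2R/M-C)\|y\|^2 .
\end{align*}
This is at least $\|y\|^2$ for $R$ large, depending only on $M$ and $|I|$. Now use \eqref{upper} and $\int\eta h=\int(R\eta-\dot\eta)y$.
\end{proof}

The third estimate shows that a reservoir which has absorbed much more energy than $\lambda$ has destroyed the coherences.

\begin{lem}\label{commute}
Let $w,w'\in D(H_\s)$, $M\geq1$, $R_M=M\lambda(H_\r+M\lambda)^{-1}$ and $\Phi_w=\la w|\U(t)\Psi_0\ra$. Then, with $C$ independent of $M$ and $t\le T$,
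$$
|\la w',[G,\rho_\lambda(t)]w\ra|\le C\big(\|R_M\Phi_w\|+\|R_M\Phi_{w'}\|+1/M\big).
$$
\end{lem}
\begin{proof}
By \eqref{energy}, $H_\r\Phi_w+\lambda\varphi(g)\Phi_{Gw}=O(\lambda)$. Applying $R_M/(M\lambda)$ gives
\begin{equation}\label{shell}
\Phi_w=R_M\Phi_w-M^{-1}R_M\varphi(g)\Phi_{Gw}+O(1/M).
\end{equation}
Insert this, for $w$ and for $w'$, into $\la w',[G,\rho_\lambda]w\ra=\la\Phi_w,\Phi_{Gw'}\ra-\la\Phi_{Gw},\Phi_{w'}\ra$. Apart from the stated terms there remains $M^{-1}\la\Phi_{Gw},[R_M,\varphi(g)]\Phi_{Gw'}\ra$, and
\begin{equation}\label{comm}
\|[R_M,\varphi(g)]\|=(M\lambda)^{-1}\|R_M\varphi(i\omega g)R_M\|\le C(M\lambda)^{-1/2}.\qedhere
\end{equation}
\end{proof}

\subsection{The dynamics on a plateau}

\begin{prop}\label{plateau}
Assume (A3)--(A5). Let $\gamma$ be a plateau, $w\in\Ran P_\gamma$ and $\Psi(t)=S_\gamma(t)^*\U(t)\Psi_0$. Then, in the norm of $\F$ and locally uniformly in $t\geq0$,
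$$
\la w|\Psi(t)\ra\longrightarrow\la e^{itH_\gamma}w|\Psi_0\ra
$$
in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\gamma\ne0$, and $\Psi_0$ is arbitrary.
\item[\rm(b)] $\gamma=0$, $G$ does not change sign, and $\Psi_0\in\Ran P_0\otimes\F$.
\end{itemize}
\end{prop}

{\bf Proof in case (a).} For $w\in D(H_\s)\cap\Ran P_\gamma$, \eqref{frame} gives $i\partial_t\la w|\Psi\ra=\la H_\s w|\Psi\ra$. By (A5), the functions $t\mapsto\la w|\Psi(t)\ra$ are thus equicontinuous for every $w\in\Ran P_\gamma$. It suffices to fix $T$ and $w$ and to show that
$$
e_\lambda=\la w|\Psi(T)\ra-\la e^{iTH_\gamma}w|\Psi_0\ra
$$
tends to zero. We fix a sequence $\lambda\to\infty$ and take all limits along a free ultrafilter.

\smallskip
\emph{Step 1: Truncation.} Expand $\Psi$ in the Dyson series whose perturbation is $\lambda G_\gamma\varphi(e^{i\omega t}g)$. The $m$th term has at most $m+m_0$ particles, where $m_0$ depends on $\Phi$, and its norm is at most $(C\lambda)^m/\sqrt{m!}$. For $L$ large and $m\ge L\lambda^2$ this is at most $2^{-m}$. Choose $\varrho\in C_c^\infty(\rx)$ with $0\le\varrho\le1$ and $\varrho=1$ on $[0,2L]$, and set
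$$
z(f)=\lambda^{-1}\varrho(\mathcal N/\lambda^2)\,\varphi(f)\,\varrho(\mathcal N/\lambda^2),\qquad x_t=z(e^{i\omega t}g)+\xi(t)/\lambda-\gamma c(t).
$$
Let $\tilde\Psi$ solve
\begin{equation}\label{trunc}
i\partial_t\tilde\Psi=(H_\s+\lambda^2G_\gamma\otimes x_t)\tilde\Psi,\qquad\tilde\Psi(0)=\Psi_0 .
\end{equation}
Its Dyson terms obey the same bound, and they equal those of $\Psi$ for $m\le L\lambda^2$. Thus $\tilde\Psi-\Psi\to0$ uniformly on $[0,T]$. As $\varphi(f)$ changes $\mathcal N$ by one, we have $[\varphi(f),\varrho(\mathcal N/\lambda^2)]=O(\|f\|/\lambda)$, and so
\begin{equation}\label{classical}
\|z(f)\|\le C\|f\|,\qquad\|[z(f),z(f')]\|\le C\lambda^{-2}\|f\|\,\|f'\| .
\end{equation}

\emph{Step 2: Classical fields.} Let $\mathcal K$ be the Hilbert space ultrapower of $\F$, that is, the bounded sequences modulo null sequences, with the limiting inner product. By \eqref{classical} the $z(f)$ define commuting bounded self-adjoint operators on $\mathcal K$. Their joint spectrum is a weakly compact, metrizable set of bounded real-linear functionals $\ell$ on $L^2(\rx^3)$. Let $\nu$ be the joint spectral measure in the vector $e=(e_\lambda)$. On the spectrum, $x_t$ becomes the function $x^\ell(t)=\ell(e^{i\omega t}g)-\gamma c(t)$. We claim that
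\begin{equation}\label{finite}
\text{for $\nu$-a.e.\ $\ell$, the function $x^\ell\dot x^\ell$ has finitely many zeros in $[0,T]$.}
\end{equation}
By Lemma \ref{record} for $\pm f$, the law of $\varphi(f)/\lambda$ in $\Psi(T)$ and in $\Psi_0$ concentrates on $[-b_f,b_f]$, where $b_f=\|G_\gamma\|\int_0^T|\sigma_f|$. The same is true of $z(f)$. Indeed, in the sum of the first $L\lambda^2$ Dyson terms, any given moments of the two operators agree for large $\lambda$. By separability, $\nu$-a.e.\ $\ell$ satisfies $|\ell(f)|\le b_f$ for all $f$. The Hahn--Banach theorem then gives a real $b\in L^\infty(0,T)$ with $\ell(f)=\int_0^T\sigma_f\,b$, so that
$$
x^\ell(t)=-\int_0^T\beta(t-s)b(s)ds-\gamma c(t).
$$
By (A4) this is real analytic on $\rx$. If it were constant, then with $\hat b(\omega)=\int_0^Te^{-i\omega s}b(s)ds$ we would have
$$
\im\int e^{i\omega t}\big(i\omega\hat b(\omega)+\gamma\big)\,\mu_g(d\omega)=0\qquad\text{for all }t\in\rx .
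$$
As $\mu_g$ is carried by $(0,\infty)$, the entire function $i\omega\hat b(\omega)+\gamma$ would vanish on the support of $\mu_g$, hence everywhere. This is impossible at $\omega=0$. So \eqref{finite} holds.

\smallskip
\emph{Step 3: Local energy bound.} Fix $t_0\in(0,T)$ and $\ell_0$ such that $a_1=x^{\ell_0}(t_0)$ and $a_2=\dot x^{\ell_0}(t_0)$ are nonzero. Choose smooth functions $\zeta_j$ with values between $a_j/2$ and $3a_j/2$, equal to the identity near $a_j$. Choose $\chi_j\in C_c^\infty$, equal to one near $a_j$ and supported where $\zeta_j$ is the identity. Set
$$
\Xi=\chi_1(x_{t_0})\chi_2(\dot x_{t_0}),\qquad y_t=x_t+\zeta_1(x_{t_0})-x_{t_0}+(t-t_0)\big(\zeta_2(\dot x_{t_0})-\dot x_{t_0}\big).
$$
The family $y_t$ is uniformly bounded in $C^3$, with $y_{t_0}=\zeta_1(x_{t_0})$ and $\dot y_{t_0}=\zeta_2(\dot x_{t_0})$. So $y_t$ and $\dot y_t$ are uniformly definite on an interval around $t_0$ that does not depend on $\lambda$. On this interval $Y_t=y_t^{-1}$ satisfies the hypotheses of Lemma \ref{smooth}.

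Recall that $\|[A,\chi(A')]\|\le C_\chi\|[A,A']\|$ for self-adjoint $A'$ and $\chi\in C_c^\infty$. Thus \eqref{classical} gives $\Xi x_t=y_t\Xi+O(\lambda^{-2})$. Let $\zeta(t)$ be a smooth cutoff in our interval, equal to one on a smaller open interval $I\ni t_0$. By \eqref{trunc}, $\Theta=\zeta\,\Xi\tilde\Psi$ satisfies
\begin{equation}\label{local}
Y_t(i\dot\Theta-H_\s\Theta)-\lambda^2G_\gamma\Theta=O(1).
\end{equation}
Let $\eta\in C_c^1(I)$, let $e'_\lambda\in\F$ be bounded, and set $v_\lambda=\int\eta\,\la e'_\lambda|\Xi\tilde\Psi\ra dt$. Lemma \ref{smooth} bounds $\|H_\s^{1/2}v_\lambda\|$. Testing \eqref{local} with $\eta\,w'\otimes e'_\lambda$ for $w'\in D(H_\s)$ gives $\la w',G_\gamma v_\lambda\ra=O(\lambda^{-2})$. Consequently
\begin{equation}\label{inQ}
v_\lambda\text{ converges weakly in }D(H_\s^{1/2})\text{ to an element of }Q_\gamma .
\end{equation}

\emph{Step 4: The limiting equation.} For $e'\in\mathcal K$ let $\psi_{e'}$ be the weak limit of $\la e'_\lambda|\tilde\Psi(t)\ra$ in $L^2(0,T;\h_\s)$. By Bessel's inequality, $\sum_j\|\psi_{e^j}\|^2\le T$ for orthonormal $e^j$. So the map $\chi\mapsto\psi_{\bar\chi e}$ is Hilbert--Schmidt on $L^2(\nu)$, and it has a square integrable kernel,
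$$
\psi_{\bar\chi e}(t)=\int\chi(\ell)\,\psi(t,\ell)\,\nu(d\ell).
$$
We pair \eqref{trunc} with $\eta\,w'\otimes e'_\lambda$ for $w'\in Q_\gamma$, which removes the term with $G_\gamma$. For $w'\in D(H_\s)\cap\Ran P_\gamma$ and $\eta\in C_c^1(0,T)$, every $\psi=\psi_{e'}$ then satisfies
\begin{equation}\label{weak1}
\int\big(\eta\la H_\s w',\psi\ra+i\dot\eta\la w',\psi\ra\big)dt=0 .
\end{equation}
Next let $e'=\bar\chi e$, with $\chi$ supported in the neighbourhood of $\ell_0$ on which $\Xi=1$. Then $\Xi^*e'=e'$ in $\mathcal K$. By \eqref{inQ} and the definition of $H_\gamma$, we get for all $w'\in D(H_\gamma)$ and $\eta\in C^1_c(I)$
\begin{equation}\label{weak2}
\int\big(\eta\la H_\gamma w',\psi\ra+i\dot\eta\la w',\psi\ra\big)dt=0 .
\end{equation}
Countably many test functions suffice, and countably many such neighbourhoods cover the set $\{(t,\ell):x^\ell(t)\dot x^\ell(t)\neq0\}$. So for $\nu$-a.e.\ $\ell$, the function $\psi(\cdot,\ell)$ satisfies \eqref{weak1}, and it satisfies \eqref{weak2} locally outside the finite set in \eqref{finite}.

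By \eqref{weak2}, $e^{itH_\gamma}P_\gamma\psi(t,\ell)$ is a step function of $t$. By \eqref{weak1}, $\la w',\psi(t,\ell)\ra$ is continuous in $t$ for a dense set of $w'\in\Ran P_\gamma$, so there are no jumps. Integrating over $\ell$, we find that $e^{itH_\gamma}P_\gamma\psi_e(t)$ is constant almost everywhere. By equicontinuity, $P_\gamma\la e_\lambda|\Psi(t)\ra$ converges weakly, at every $t\in[0,T]$, to the continuous version of $P_\gamma\psi_e(t)$. Finally,
$$
\lim\|e_\lambda\|^2=\la w,\psi_e(T)\ra-\la e^{iTH_\gamma}w,\psi_e(0)\ra=0 .
$$

{\bf Proof in case (b).} Let $G\ge0$; the other sign is symmetric. Take $u\in D(H_\s)\cap\Ran P_0$. Given $t_0$, put $f=-ie^{i\omega t_0}g$, so that $\sigma_f\ge\|g\|^2/2$ on an interval $I$ around $t_0$. Lemma \ref{record} with $F=\arctan$ gives
$$
\lambda\int_I\big\|G^{1/2}\otimes(1+\varphi(f)^2)^{-1/2}\,\Psi(t)\big\|^2dt\le C .
$$
For $\eta\in C^1_c(I)$ set $v_\lambda=\int\eta\la\Phi|\Psi\ra dt$ and $v'_\lambda=\int\eta\la X_t\Phi|\Psi\ra dt$. Both $\varphi(f)\Phi$ and $\varphi(f)X_t\Phi$ are bounded, so $\lambda\|G^{1/2}v_\lambda\|^2+\lambda\|G^{1/2}v_\lambda'\|^2\le C$. By \eqref{frame},
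$$
H_\s v_\lambda+\lambda Gv'_\lambda=-i\int\dot\eta\la\Phi|\Psi\ra dt .
$$
Pairing with $v_\lambda$ bounds $\|H_\s^{1/2}v_\lambda\|$, and \eqref{inQ} follows. So the weak limit of $\la\Phi|\Psi(t)\ra$ satisfies \eqref{weak2} near every $t_0$. As before, $P_0\la\Phi|\Psi(t)\ra\to e^{-itH_0}u$ weakly and locally uniformly in $t$. The limit has norm one, hence $\Psi(t)\to e^{-itH_0}u\otimes\Phi$ in norm. \qed

\subsection{Proof of Theorem \ref{t2}}

{\bf Part 1.} Let $a=\inf G>0$; the other sign is symmetric. The functions $\sigma_f$ with $\omega^{-1/2}f\in L^2$ are dense in $C([0,T];\rx)$. Indeed, the Fourier transform of a real measure annihilating them is entire and vanishes on the support of $\mu_g$. Choose such an $f$ with $\sigma_f\ge1$ on $[0,T]$.

Let $\Psi=e^{it_\lambda H_\r}\U(t_\lambda)\Psi_0$. Lemma \ref{record} with $\gamma=0$ shows that the probability of $\varphi(f)<a\lambda t_\lambda/2$ in $\Psi$ tends to zero. Moreover $\|\varphi(f)\mathbf 1(H_\r\le M\lambda)\|\le C\sqrt{M\lambda}$. Hence for every $M$,
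$$
\|\mathbf 1(H_\r\le M\lambda)\Psi\|\le o(1)+\frac{C\sqrt{M\lambda}}{\lambda t_\lambda}\to0 ,
$$
and therefore $R_M\Psi\to0$ for every $M$.

Let $\sigma$ be a limit point of $\rho_\lambda(t_\lambda)$ in the dual of the compact operators. By Lemma \ref{commute}, $\sigma$ commutes with $G$. Its eigenspaces with nonzero eigenvalue are finite dimensional and invariant under $G$, so $\sigma=\sum_\gamma P_\gamma\sigma P_\gamma$. The unitary $S_\gamma$ acts on the reservoir only. Proposition \ref{plateau}(a) therefore gives $\la w',\sigma w\ra=\la e^{itH_\gamma}w',\rho\,e^{itH_\gamma}w\ra$ for $w,w'\in\Ran P_\gamma$. Thus $\sigma=\rho_{\rm Z}(t)$.

{\bf Part 2.} Apply Proposition \ref{plateau} to each $P_\gamma u\otimes\Phi$, with $w=e^{-itH_\gamma}P_\gamma u$. Since norms are conserved,
$$
\U(t_\lambda)\Psi_0=\sum_\gamma e^{-itH_\gamma}P_\gamma u\otimes S_\gamma(t_\lambda)\Phi+o(1).
$$
By (A4), $f_t\ne0$ for $t>0$. So Lemma \ref{weyl} gives $\la S_\gamma(t_\lambda)\Phi,S_{\gamma'}(t_\lambda)\Phi\ra\to0$ for $\gamma\ne\gamma'$. Taking the partial trace proves the claim. \qed

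\subsection{Proof of Theorem \ref{t3}}

{\bf Parts 1 and 2.} Replacing $\xi(t)$ by $\xi(0)$ changes $\U(t)$ by $O(\lambda t^2)$ in norm. The operators $(H_\s+H_\r)/\lambda+G\otimes X$ converge to $G\otimes X$ on its core $D(H_\s)\otimes D(H_\r)$. Their unitary groups thus converge strongly and locally uniformly in time, which is part 1.

In part 2, conjugation with $e^{-i\tau G\otimes X}$ replaces $-i\nabla$ by $-i\nabla-\tau X\nabla G$, and $H_\r$ by $H_\r-\tau G\varphi(i\omega g)+\kappa\tau^2G^2/2$. Since $X^2$ is $H_\r$-bounded, $\|(H_\s+H_\r)e^{-i\tau G\otimes X}\Psi_0\|\le C(1+\tau^2)$. Duhamel's formula gives the estimate.

\medskip
{\bf Semiclassical equation.} For a time unit $\delta>0$ set $\hbar=1/(\lambda\delta)$ and $m=\lambda\delta^2$, and define
$$
p=-i\hbar\nabla,\qquad X=\varphi(g)+\xi(t),\qquad Y=\hbar\varphi(i\omega g)/\kappa,\qquad Z=-\varphi(\omega^2g).
$$
Then $[X,Y]=i\hbar$. Let $\Op(a)$ be the Weyl quantization of $a(x,p,X,Y)\in C_c^\infty(\rx^{2n+2})$. We use the following facts \cite[Ch.~4, 5]{Zw}. Symbols with bounded derivatives give uniformly bounded operators. Products, and commutators multiplied by $i/\hbar$, are given by products and Poisson brackets up to $O(\hbar)$. Limit points of $a\mapsto\la\Op(a)\ra$ as $\hbar\to0$ are positive measures of mass at most one.

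The identity $[H_\r,W(f)]=\frac12\{\varphi(i\omega f),W(f)\}$, in which braces denote the anticommutator, gives
\begin{equation}\label{HR}
i[H_\r,\Op(a)]=\frac\kappa\hbar\Op(Y\partial_Xa)+\frac\hbar{2\kappa}\{Z,\Op(\partial_Ya)\}.
\end{equation}
So in the state $\Psi=\U(t)\Psi_0$, for bounded $m$,
\begin{equation}\label{liou}
\delta\,\partial_t\la\Op(a)\ra=\la\Op(\mathcal L_ma)\ra+\frac1{2\kappa\lambda}\big\la\{Z,\Op(\partial_Ya)\}\big\ra+O(\hbar+\delta),
\end{equation}
where
$$
\mathcal L_m=m\,p\cdot\nabla_x-X\nabla G\cdot\nabla_p+m\kappa Y\partial_X-G\,\partial_Y .
$$
The vector field $\mathcal L_m$ grows at most linearly, so its flow is complete. Lemma \ref{record} gives $\|Z\Psi\|\le C(1+\lambda t)$.

We also need a property of the orbits for $m>0$. At almost every time at which $p=0$ we have $\dot p=0$, that is, $X\nabla G(x)=0$. At almost every time at which $X=0$ we have $Y=0$ and $G(x)=0$. If an orbit spends positive time in $\{p=0\}$, it therefore meets a point with $p=0$ where either $\nabla G=0$ or $X=Y=G=0$. By uniqueness,
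\begin{equation}\label{orbit}
\text{along such an orbit $x$ is constant, and $\nabla G(x)=0$ or $G(x)=0$.}
\end{equation}

{\bf Part 3.} If $\lambda t_\lambda$ is bounded, use part 1 and the fact that $\Lambda_\tau$ preserves the position distribution. Passing to subsequences, we may thus assume $\lambda t_\lambda\to\infty$. Take $\delta=t_\lambda$, so that $\hbar\to0$, $\delta\to0$ and $m\to\tau^2$. For $t\le t_\lambda$ the last two terms in \eqref{liou} tend to zero.

By equicontinuity, the expectations at the times $st_\lambda$, $0\le s\le1$, converge along a subsequence to measures $\mu_s$ with $\partial_s\mu_s(a)=\mu_s(\mathcal L_{\tau^2}a)$. Testing with $a$ composed with the flow shows that $\mu_s$ is the image of $\mu_0$ under the flow. Here $\mu_0$ is the law of $(q(0),0,X(0),0)$. In particular $\mu_1$ has mass one, so the position distributions converge weakly to its $x$-marginal. This marginal is the law of $q(\tau)$ in \eqref{newton}.

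\medskip
{\bf Part 4.} The open set $\mathcal O=\{G\ne0,\ \nabla G\neq0\}$ has full measure. We may assume that $\lambda t_\lambda^2$ has a limit in $[0,\infty]$.

Suppose first that the limit $\tau^2$ is finite. For compact $A$ and $\epsilon>0$ we have $\|A\mathbf 1(|p|>\epsilon)\|\to0$. So $\la A\ra_{st_\lambda}\to0$ whenever $\mu_s(p=0)=0$. If $\tau>0$, this holds for a.e.\ $s$ by \eqref{orbit} and Fubini's theorem. If $\tau=0$, then $p(s)=-sX(0)\nabla G(q(0))$. The law of $X(0)$ is absolutely continuous by the Stone--von Neumann theorem, so $\mu_s(p=0)=0$ for every $s>0$. Both assertions follow.

Suppose now that $\lambda t_\lambda^2\to\infty$. Take $\delta=\hbar=\lambda^{-1/2}$, so that $m=1$, and let a bar denote the mean over $t\in[0,t_\lambda]$. Let $b\in C_c^\infty$ and $\Theta=\Op(b)\Psi$. By \eqref{HR} and $\|Z\Psi\|\le C\lambda$ we have $\|[H(t),\Op(b)]\Psi\|\le C\sqrt\lambda$. So \eqref{energy} gives $\|H(t)\Theta\|\le C\lambda$. As $X\Op(b)$ is bounded and $H_\s\ge0$,
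$$
\|Z\Theta\|^2\le C\la\Theta,(H_\r+1)\Theta\ra\le C\lambda .
$$
The term with $Z$ in \eqref{liou} therefore tends to zero for all $t\le T$. Hence every limit point $\mu$ of $a\mapsto\overline{\la\Op(a)\ra}$ is a finite measure invariant under the flow of $\mathcal L_1$. By \eqref{orbit} and Fubini's theorem,
\begin{equation}\label{null}
\mu(p=0,\ x\in\mathcal O)=0 .
\end{equation}

Let $w\in C_c^\infty(\mathcal O)$ and $M\geq1$. We show that $\overline{\|R_M\Phi_w\|}\to0$. Apply \eqref{shell} to $w/G$ and use \eqref{comm}. This gives $\|XR_M\Phi_w\|\le C_M$. Also $\|YR_M\|\le C_M$. Let $\chi\in C_c^\infty(\rx^2)$ with $0\le\chi\le1$ be equal to one near the origin, and let $\chi_L$ be the quantization of $\chi(X/L,Y/L)$. We can write $1-\chi(X/L,Y/L)=b_1X+b_2Y$ with smooth $b_j=O(1/L)$. It follows that
$$
\|(1-\chi_L)R_M\Phi_w\|\le C_M/L+o(1).
$$
By \eqref{HR}, $\|[\chi_L,R_M]\|\to0$. It remains to bound $\chi_L\Phi_w$. Let $0\le b(x,p)\le1$ be a smooth cutoff equal to one near ${\rm supp}\,w\times\{0\}$. Then $\Op(b)w\to w$, so along the subsequence defining $\mu$,
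$$
\limsup\overline{\|\chi_L\Phi_w\|^2}\le\int b^2d\mu .
$$
By \eqref{null} the right side tends to zero as the support of $b$ shrinks. Letting $L\to\infty$ proves the claim.

Lemma \ref{commute} now shows that every limit point of $\overline{\rho_\lambda}$ commutes with $G$. As $G$ has no eigenvalue, this limit point is zero. That proves part 4 for compact $A\geq0$, and hence for all compact $A$. \qed

\subsection{Proof of the bound \eqref{escape}}\label{pex}

Let $t\le T$. Apply Lemma \ref{record} with $\gamma=0$ and $f=-e^{i\omega t}g$. Then $\sigma_f(s)G\ge\beta(t-s)\geq0$. Hence the positive part of $\varphi(g)+\lambda c(t)$ has bounded expectation in $\U(t)\Psi_0$. With $p=-i\partial_x$,
$$
\partial_t\la p\ra_t=-\lambda\big\la\partial_xG\otimes\varphi(g)\big\ra_t\ge\lambda^2c(t)\la\partial_xG\ra_t-C\lambda .
$$
On the other hand $H_\r+\lambda G\otimes\varphi(g)\ge-C\lambda^2$, so \eqref{energy} gives $|\la p\ra_t|\le C\lambda$. Integrating over $[0,T]$ yields \eqref{escape}. \qed

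\end{document}
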